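\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\bR{\mathbb{R}}\def\bC{\mathbb{C}}\def\bE{\mathbb{E}}\def\bP{\mathbb{P}}
\def\bX{\mathbb{X}}\def\bY{\mathbb{Y}}
\def\cE{\mathcal{E}}\def\cG{\mathcal{G}}\def\cK{\mathcal{K}}\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}\def\cR{\mathcal{R}}\def\cT{\mathcal{T}}\def\cY{\mathcal{Y}}
\def\sr{\mathsf{r}}\def\sll{\mathsf{l}}\def\sB{\mathsf{B}}
\def\ud{\,\mathrm{d}}\def\eps{\varepsilon}\def\HS{\mathrm{HS}}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\la}[1]{\langle #1\rangle}

\begin{document}
\title{Second-order moment asymptotics for the one-dimensional hyperbolic Anderson model: Skorohod regime}
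\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $u$ be the Skorohod solution of the one-dimensional hyperbolic Anderson model with noise covariance $|t|^{-\beta}|x|^{-\alpha}$, where $\alpha,\beta\in(0,1)$. Balan, Chen and Wang proved that $\log\|u(t,x)\|_p=DR+o(R)$, for a variational constant $D$ and a scale $R$ which combines $t$ and $p\ge2$. We determine the order of the remainder for all $\alpha$ and $\beta$. For fixed $p$, it is of exact order $\log R$ if $\beta\le1/2$. If $\beta>1/2$, it equals $(D_1/(p-1)+o(1))R^{2\beta-1}$, uniformly in $p$, where $D_1>0$ is expressed through the maximizers of the variational problem. No uniqueness or non-degeneracy of the maximizers is assumed.
\end{abstract}

\tableofcontents

\section{Introduction}

This article is concerned with the moments of the hyperbolic Anderson model
\begin{equation}\label{HAM}
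\begin{cases}
\partial_t^2u=\partial_x^2u+\sqrt\theta\,u\dot W,& t>0,\ x\in\bR,\\
u(0,x)=1,\quad \partial_tu(0,x)=0,& x\in\bR.
\end{cases}
\end{equation}
Here $\theta>0$, and $\dot W$ is a centered Gaussian noise with covariance $Q(t,x)=|t|^{-\beta}|x|^{-\alpha}$, $\alpha,\beta\in(0,1)$. We write $u_\theta$ for the mild Skorohod solution associated with the kernel $G(t,x)=\frac121_{\{|x|<t\}}$. It exists and is unique by \cite{B12}. The norm in $L^p(\Omega)$ is denoted by $\|\cdot\|_p$.

Let us first review what is known. Exponential moment bounds for a wave equation with multiplicative noise were obtained by Dalang and Mueller \cite{DM} for noise which is white in time, and in \cite{B12,BC} for noise which is fractional in time. For time-independent noise, the leading term of the logarithm of the moments was found in \cite{BCC,WXZ} (Skorohod regime) and in \cite{CH} (Stratonovich regime). Time-dependent noise in the Stratonovich regime is treated in \cite{XC,LC}. For \eqref{HAM}, put
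\[
R=\big((p-1)\theta\big)^{\frac1{3-\alpha}}\,t^{\frac{4-\alpha-\beta}{3-\alpha}},\qquad p\ge2,\ t>0 .
\]
Balan, Chen and Wang \cite[Theorem 1.1]{BCW}, using their deterministic result \cite{BCW2}, proved that
\begin{equation}\label{first}
\log\|u_\theta(t,x)\|_p=DR+o(R)\qquad\text{as }R\to\infty,
\end{equation}
with the constant $D\in(0,\infty)$ given by \eqref{D} below. To our knowledge, no rate of convergence in \eqref{first} was known.

Our main result identifies the next order, and exhibits a transition at $\beta=1/2$.

\begin{theorem}\label{main}
Let $\alpha,\beta\in(0,1)$.

\noindent{\rm(a)} If $\beta>1/2$, the constant $D_1$ in \eqref{D1} lies in $(0,\infty)$, and
\[
\log\|u_\theta(t,x)\|_p=DR+\Big(\frac{D_1}{p-1}+o(1)\Big)R^{2\beta-1}\qquad\text{as }R\to\infty,
\]
where $o(1)$ is uniform in $p\ge2$.

\noindent{\rm(b)} If $\beta\le1/2$, there is $C=C(\alpha,\beta)$ such that for all $p\ge2$ and $R\ge C$,
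\[
\frac1{2p}\log R-C\ \le\ \log\|u_\theta(t,x)\|_p-DR\ \le\ C\log R .
\]
\end{theorem}

Thus, for each fixed $p$, the ratio $\|u_\theta(t,x)\|_p/e^{DR}$ tends to infinity with $t$. It does so polynomially if $\beta\le1/2$, and like a stretched exponential in $R$ if $\beta>1/2$. In case (b) we obtain the order of the remainder, but not the coefficient of $\log R$.

The constants are defined as follows. Items (i) and (ii) come from \cite{BCW}.

\medskip\noindent\textit{(i)} Let $E=((0,\infty)\times\bR)^2$ and $\cK=L^2(E,\mathfrak m)$, with norm $\|\cdot\|$, where
\[
\mathfrak m=w_\beta(a)w_\alpha(b)\ud a\ud y\ud b\ud z,\qquad w_\rho(a)=a^{\rho/2-1}/\Gamma(\rho/2).
\]
Put $K_{t,x}=\mathfrak g_a(t-y)\mathfrak g_b(x-z)$ with $\mathfrak g_a(y)=(4a/\pi)^{1/4}e^{-2ay^2}$. Then $\int K_{t,x}K_{t',x'}\ud\mathfrak m=Q(t-t',x-x')$. The potential of $f\in\cK$ is $V_f(t,x)=\int K_{t,x}f\ud\mathfrak m$.

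\medskip\noindent\textit{(ii)} For $V:\bR\to[0,\infty)$, let $\lambda(V)=\sup\{\int Vg^2-\int(g')^2:\ \int g^2=1\}$. For $V:[0,1]\times\bR\to[0,\infty)$, let $\Phi(V)=\int_0^1\sqrt{\lambda(V(t))}\ud t$. Then
\begin{equation}\label{D}
D=\sup_{0\le f\in\cK}\big\{\Phi(V_f)-\tfrac12\|f\|^2\big\}.
\end{equation}
In \cite{BCW}, $f$ is smooth with compact support. The supremum is the same, by Lemmas \ref{cov} and \ref{frozen}. Let $\cM$ be the set of maximizers. We show that $\cM\ne\emptyset$, and that $V_f(t)$ is a positive element of $C_0(\bR)$ for $f\in\cM$.

\medskip\noindent\textit{(iii)} Let $V\in C_0(\bR)$, $V\ge0$, $V\ne0$. Put $\mu=\mu(V)=\sqrt{\lambda(V)}>0$, and let $\phi=\phi_V>0$ solve $\phi''+V\phi=\mu^2\phi$, $\int\phi^2=1$. Let $G_V(s;x,y)$ be the fundamental solution of $\partial_s^2-\partial_x^2-V$, and define
\begin{gather*}
B_V(s;x,y)=\frac{\phi(x)\phi(y)}{2\mu}\Big(e^{-\mu|s|}G_V(|s|;x,y)-\frac{\phi(x)\phi(y)}{2\mu}\Big),\\
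\mathfrak e(V)=\int_{\bR^5}\frac{b_V(s;x,y)\,b_V(s;x',y')}{|x-x'|^\alpha|y-y'|^\alpha}\ud x\ud y\ud x'\ud y'\ud s,\qquad b_V(s)=\int_\bR\frac{B_V(s')}{|s-s'|^{\beta}}\ud s'.
\end{gather*}
For $\beta>1/2$, we set
\begin{equation}\label{D1}
D_1=\frac14\sup_{f\in\cM}\int_0^1\mathfrak e(V_f(t))\ud t .
\end{equation}

We now describe the proof. As in \cite{BCW}, the second moment is the mean square of the solution $v$ of a wave equation with a complex Gaussian potential. Near a maximizer, $\log v$ is a holomorphic function of the potential, with an exponentially localized Hessian whose kernel is close to $B_V$. Holomorphy makes all Taylor terms of positive order have mean zero. The first correction is therefore the squared Hilbert--Schmidt norm of the Hessian, which is of order $R^{2\beta-2}\sum_{j,j'\le R}(1+|j-j'|)^{-2\beta}$. This explains the transition. Finitely many slow modes, which include any degenerate directions, cost only a power of $R$. The lower bounds follow by duality. For (a) we use a Gaussian test function with a complex parameter, chosen by subharmonicity. For (b) we use the translates of a maximizer.

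Several ideas are borrowed. The complex representation, the use of Gaussian isoperimetry and the duality argument come from \cite{BCW}, and the comparison of moments by hypercontractivity from \cite{Le}. The holomorphy of $\log v$ is proved by the cone method of Ruelle and Rugh \cite{Rue,Rug}. Null coordinates were used for rough wave equations in \cite{QT}, and pathwise propagators and the spectral gap of frozen potentials also appear in \cite{LC}. The correction is analogous to the Gaussian determinant in Laplace's method \cite{Bol}, and to the quantum correction for the polaron \cite{FS}.

Section \ref{S2} collects Gaussian tools, and Section \ref{S3} re-scales the equation. Section \ref{S4} studies the deterministic equation. The upper and lower bounds are proved in Sections \ref{S5} and \ref{S6}, and the maximizers are examined in Appendix \ref{SA}. Constants $c,C>0$ may change from line to line, and never depend on $R$. We write $\la{k}=(1+k^2)^{1/2}$ and
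\[
\sigma=(p-1)^{-1},\qquad \eps=R^{\beta-1},\qquad\text{so that}\quad R\eps^2=R^{2\beta-1}.
\]

\section{Background}\label{S2}

This section contains the Gaussian analysis that we need. Let $X,Y$ be independent real white noises on $(E,\mathfrak m)$, and $Z=(X+iY)/\sqrt2$. We write $z\cdot w$ for the \emph{bilinear} product on $\cK^\bC$. We use three standard inequalities.

\medskip\noindent(G1) (Borell, Sudakov--Tsirelson; see \cite{Led}.) If $\bP(Z\in\cG)\ge1/2$ and $d=\inf\{\|w\|:Z-w\in\cG\}$, then $\bP(d>a)\le e^{-a^2}$.

\noindent(G2) (Maurey--Pisier \cite{Pis}.) If $g$ is a real Lipschitz function of $(X,Y)$, then $\bE e^{g-\bE g}\le\bE e^{2\|\nabla g\|^2}$.

\noindent(G3) If $A$ is real, symmetric and trace class, with $\|A\|\le1/4$, then $\log\bE e^{AX\cdot X}\le\operatorname{tr}A+2\|A\|_\HS^2$.

\medskip
For an entire function $H$ on $\cK^\bC$, define
\[
\mathcal WH=\bE_YH\big(\sqrt\sigma(X+iY)\big),\qquad \|H\|_{(p)}=\|\mathcal WH\|_p .
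\]
The map $\mathcal W$ sends $(z\cdot f)^n$ to the multiple Wiener integral $\sigma^{n/2}I_n(f^{\otimes n})$; see \cite{Jan}. Every $H$ used below is a translate of the function $v$ of Section \ref{S3}, times the exponential of a linear form and of a small trace class quadratic form. By \eqref{crude} and (G1), its finite-dimensional restrictions converge to it in all the $L^q$ spaces that occur. So it suffices to verify the following lemma in finite dimensions.

\begin{lemma}\label{wick}
{\rm(a)} We have $\|H\|_{(2)}^2=\bE|H(Z)|^2$, and $\|H\|_{(p)}$ is non-increasing in $p$. If $\cK=\cK_1\oplus\cK_2$, then $\|H\|_{(p)}^2\le\bE\|H(Z_2+\cdot)\|_{(p)}^2$, the inner norm being taken on $\cK_1$.

\noindent{\rm(b)} Let $w\in\cK^\bC$ and $H_w(z)=H(w+z)e^{-\bar w\cdot z}$. Then
\[
\|H\|_{(p)}\le e^{-\|w\|^2/2}\big\|H_w\big(\cdot-i(1-\sigma)\Im w\big)\big\|_{(p)},
\]
with equality if $w$ is real.

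\noindent{\rm(c)} Let $A$ be real, symmetric and trace class, with $\|A\|$ small. There are $c_A\in(0,1]$ and real operators $A_1,A_2$ with $\|A_i\|^2\le C\|A\|$ such that
\[
\|e^{Az\cdot z/2}H\|_{(p)}\le\exp\Big\{\Big(\frac\sigma4+C\|A\|\Big)\|A\|_\HS^2\Big\}\,\big(\bE|H(c_AZ+z')|^p\big)^{1/p},
\]
where $z'=A_1X'+iA_2Y'$ and $(X',Y')$ is an independent copy of $(X,Y)$.
\end{lemma}

\begin{proof}
(a) The identity is the chaos isometry, and the monotonicity is Nelson's hypercontractivity theorem. For the last claim, apply these two facts on $\cK_2$, and then Minkowski's inequality.

(b) Write $w=a+ib$. Shifting $Y$ by $i\sqrt\sigma\bar w$ gives
\[
\mathcal WH=e^{\sqrt\sigma\bar w\cdot X-\sigma\bar w\cdot\bar w/2-\|w\|^2}\,\bE_YH_w\big(\sqrt\sigma(X+iY)-\sigma\bar w-w\big).
\]
In the $p$-th moment, shift $X$ by $p\sqrt\sigma a$. This gives the claim as an equality, with the factor $\exp\{-\|a\|^2/2-(1-\sigma/2)\|b\|^2\}$.

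(c) Completing the square first in $Y$ and then in $X$, we find that the left side equals
\[
\det(1+\sigma A)^{-\frac{p-1}{2p}}\det(1-A)^{-\frac1{2p}}\,\big\|\bE_YH\big(\sqrt\sigma(C_1X+iC_2Y)\big)\big\|_p,
\]
where $C_2^2=(1+\sigma A)^{-1}$ and $C_1^2=C_2^2(1-A)^{-1}$. In the logarithm of the determinants, the linear terms cancel, and the quadratic terms sum to $\frac\sigma4\|A\|_\HS^2$. Take $c_A^2=1-C\|A\|$ and $A_i^2=\sigma(C_i^2-c_A^2)\ge0$. Then use Jensen's inequality in $Y'$, part (a) for $H(c_A\cdot+z')$, and $\|\cdot\|_2\le\|\cdot\|_p$.
\end{proof}

\section{Re-scaled equation}\label{S3}

In this section, we express $\|u_\theta(t,x)\|_p$ through the equation
\begin{equation}\label{wave}
\partial_s^2U=\partial_x^2U+\zeta U,\qquad 0\le s\le R,
\end{equation}
which we solve pathwise for rough complex potentials $\zeta$.

By \cite[Lemma 3.1]{BCW}, $\|u_\theta(t,x)\|_p$ depends only on $p$ and $R$. It is non-decreasing in $R$, since decreasing $\theta$ amounts to applying the Ornstein--Uhlenbeck semigroup. We may therefore assume that $R=nL$, where $n$ is an integer, and $L$ is an integer which will be fixed in Section \ref{S43}.

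\subsection{Rough potentials}

Fix $\kappa<1/2$ so close to $1/2$ that $4\kappa>\alpha+\beta$ and $Q\in L^{r/(r-1)}_{\rm loc}$, where $1/r=1/2-\kappa$. Put $\nu=1-\kappa$. Let $\cN$ be the Hilbert space $H^{-\kappa}(\bR)\otimes H^{-\kappa}(\bR)$ in the coordinates $(s+x,s-x)$. By the Sobolev and Minkowski inequalities, its dual embeds in $L^r(\bR^2)$.

The \emph{block} $j$ is $[jL,(j+1)L)\times\bR$, and the \emph{cell} $(j,k)$ is its part where $k\le x<k+1$. A \emph{potential} is a family $\zeta=(\zeta_{jk})$, with $\zeta_{jk}$ in the closure in $\cN$ of $L^2(\text{cell }jk)$. A function $g$ is identified with its restrictions to the cells. We set
\begin{gather*}
[\zeta]_j=\sup_k\|\zeta_{jk}\|_\cN,\qquad[\zeta]=\sup_j[\zeta]_j,\qquad\tn\zeta^2=\sum_{j,k}\la k^{-2}\|\zeta_{jk}\|_\cN^2,\\
[g]_{j,2}=\sup_k\|g\|_{L^2(jk)},\qquad\|g\|_*^2=\sum_{j,k}\la k^2\|g\|^2_{L^r(jk)} .
\end{gather*}
Let $\bX_M$ be the space of Cauchy data $(U_0,U_1)$ with $\la x^M(U_0,U_1)\in H^\nu\times H^{\nu-1}$.

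\begin{lemma}\label{prop}
Let $M\ge0$. The propagator $T_j(\zeta)$ of \eqref{wave} across block $j$ extends from functions to all potentials with $[\zeta]_j<\infty$. It is an entire function with values in the bounded operators on $\bX_M$, it is bounded on bounded sets, and it has propagation speed one. If $[\zeta^0]_j\le1$, then
\begin{equation}\label{growth}
\log\|T_j(\zeta^0+g)\|\le C(1+[g]_{j,2}).
\end{equation}
\end{lemma}

\begin{proof}
Take $j=0$. Suppose first that the data are supported in a unit interval, so that only a bounded number of cells matter. For $\gamma\ge1$, put $m(y)=(\gamma^2+y^2)^{1/2}$. Let $\mathcal A_\gamma$ and $\cN_\gamma$ be the spaces with Fourier weights $(m\otimes m)^\nu$ and $(m\otimes m)^{-\kappa}$ in null coordinates. Since $2\kappa<1<2\nu$,
\[
\int m(y)^{-2\nu}m(y'-y)^{-2\kappa}\ud y\le C\gamma^{1-2\nu}m(y')^{-2\kappa}.
\]
By the Cauchy--Schwarz inequality and duality, $\|\zeta U\|_{\cN_\gamma}\le C\gamma^{1-2\nu}\|\zeta\|_{\cN_\gamma}\|U\|_{\mathcal A_\gamma}$. Convolution with $e^{-\gamma s}G$ has multiplier $c(\gamma/2+iy)^{-1}(\gamma/2+iy')^{-1}$, so it maps $\cN_\gamma$ to $\mathcal A_\gamma$ with norm at most $C$. Also, $\|\zeta\|_{\cN_\gamma}\le\|\zeta\|_\cN$ and $\|g\|_{\cN_\gamma}\le\gamma^{-2\kappa}\|g\|_{L^2}$. Hence the Picard series for $e^{-\gamma s}U$ converges geometrically in $\mathcal A_\gamma$ as soon as
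\[
\gamma^{1-2\nu}[\zeta^0]_0+\gamma^{-1}[g]_{0,2}\le c .
\]
A free wave $\varphi_1(s+x)+\varphi_2(s-x)$ is locally in $\mathcal A_1$ exactly when its data are locally in $H^\nu\times H^{\nu-1}$. We use this for the incoming wave, and for the free wave which $U$ equals after time $L$. The changes of norm cost a factor $Ce^{C\gamma}$. General data are treated by a partition of unity.
\end{proof}

Put $\cT(\zeta)=T_{n-1}(\zeta)\cdots T_0(\zeta)$. Operator norms are taken on $\bX_0$ unless stated otherwise. We may cut off the data $(1,0)$ outside a backward cone, and $H^\nu\subset L^\infty$. So the solution of \eqref{wave} with these data satisfies
\begin{equation}\label{point}
\sup_x|U(R,x)|\le CR\,\|\cT(\zeta)\| .
\end{equation}

\subsection{The Gaussian potential}

For $z\in\cK^\bC$ and $0\le s\le R$, let
\[
Sz(s,x)=R^{-1/2}V_z(s/R,x),\qquad\zeta(z)=1_{\{|x|<4R\}}Sz .
\]
Then $SS^\top$ has kernel $\eps Q$. Let $\tau_x$ denote spatial translation on $\cK$, so that $V_{\tau_xf}=V_f(\cdot,\cdot-x)$. Let $E_N=([1/N,N]\times\bR)^2$ and $V_f^N=V_{f1_{E_N}}$. This function belongs to $C([0,1];C_0(\bR))$. It is bounded and Lipschitz, with constants $C_N\|f\|$. Let $\bY$ have the norm $\sup_k\|V\|_{L^2(k,k+1)}$.

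Given $\Lambda\ge1$, let $\cK_1$ consist of the functions supported in $\{a>(R/\Lambda)^2\}$, and let $\cK_2=\cK_1^\perp$. Denote the projections by $P_1,P_2$, and write $z_i=P_iz$. Then $SP_1S^\top$ has kernel $\eps k_\Lambda(s)|x|^{-\alpha}$, where $k_\Lambda(s)=\int_{\Lambda^{-2}}^\infty e^{-as^2}w_\beta(a)\ud a$. The function $k_\Lambda$ is integrable, and it increases to $|s|^{-\beta}$ as $\Lambda\to\infty$.

\begin{lemma}\label{cov}
{\rm(a)} For $I\subset[0,1]$, we have $\int_I\|V_f(t)\|_\bY^2\ud t\le C|I|^{1-\beta}\|f\|^2$. Hence
\[
\sum_{j\in J}[Sz]_{j,2}^2\le C(|J|/R)^{1-\beta}\|z\|^2
\]
for every set $J$ of blocks. Moreover, $V_f^N\to V_f$ in $L^2([0,1];\bY)$, uniformly for $\|f\|\le1$.

\noindent{\rm(b)} If $z\in\cK_1^\bC$, then $\sum_j[Sz]_{j,2}^2\le C_\Lambda\eps\|z\|^2$.

\noindent{\rm(c)} For each $\eta>0$, there is a real orthogonal projection $\Pi$ of finite rank, independent of $R$, onto functions supported in some $E_N$, such that
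\[
\sum_{j,k}\la k^{-2}\|Sz\|_{L^2(jk)}^2\le\eta\|z\|^2\qquad\text{if }\Pi z=0 .
\]
{\rm(d)} The maps $\zeta_{jk}:\cK\to\cN$ satisfy $\|\zeta_{jk}\|_\HS^2\le C\eps$ and $\|\zeta_{jk}\zeta_{j'k'}^*\|_\HS\le C\eps\la{j-j'}^{-\beta}$. The same holds for $\zeta_{jk}P_1$.
\end{lemma}

\begin{proof}
For a test function $\rho$ supported in $I\times\bR$, let $m(t)=\sum_k\|\rho(t)\|_{L^2(k,k+1)}$. By Schur's test in space and then in time,
\[
\Big|\int V_f\rho\Big|^2\le C\|f\|^2\iint|t-t'|^{-\beta}m(t)m(t')\ud t\ud t'\le C|I|^{1-\beta}\|f\|^2\|m\|_{L^2}^2 .
\]
Duality gives the first claim. For $V_f-V_f^N$, the kernel is at most a sum of two products. In each of them, one factor tends to zero in $L^1$, uniformly over unit intervals, and the same test applies. It also gives (b).

The map $f\mapsto V_f^N$ is Hilbert--Schmidt into $L^2([0,1]\times\bR,\la x^{-2}\ud t\ud x)$. So (c) follows from (a), with $\Pi$ the projection on its leading singular vectors.

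The inner product of $\cN$ has a non-negative kernel $\mathcal J$, a product of two Bessel kernels, with $\mathcal J\le C|s+x|^{2\kappa-1}|s-x|^{2\kappa-1}$. Since $4\kappa>\alpha+\beta$, the product $Q\mathcal J$ is locally integrable. This proves the first bound in (d), and hence the second one for $|j-j'|\le1$. The square of the second norm is an integral of two factors $Q$ and two factors $\mathcal J$, so it is monotone in $Q$. If $|j-j'|\ge2$, then $Q$ is at most $C\la{j-j'}^{-\beta}$ times its value after the two cells are moved into the same block.
\end{proof}

By (d), $\zeta(Z)$ is a Gaussian potential with $\bE\tn{\zeta(Z)}^2\le CR\eps$, and $\bP([\zeta(Z)]\le\eps^{1/4})\to1$. Let $v(z)$ be the value at $(R,0)$ of the solution of \eqref{wave} with potential $\zeta(z)$ and data $(1,0)$. By \eqref{growth} and Lemma \ref{cov}(a),
\begin{equation}\label{crude}
\log|v(z+w)|\le CR+C\sqrt R\,\|w\|\qquad\text{if }[\zeta(z)]\le1 .
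\end{equation}
By scaling, $u_\theta(t,x)$ has the law of $u_{\sigma\eps}(R,0)$. The chaos components of the latter are the images under $\mathcal W$ of the Picard terms of $v$. Therefore,
\begin{equation}\label{rep}
\|u_\theta(t,x)\|_p=\|v\|_{(p)} .
\end{equation}

\section{The deterministic wave equation}\label{S4}

In this section, we expand $\log\|\cT(\zeta)\|$ around the potential of a maximizer.

\subsection{Frozen potentials}

For a complex $V\in\bY$, let $P_V(s)$ be the propagator with the time-independent potential $V$.

\begin{lemma}\label{frozen}
{\rm(a)} We have $\sqrt{\lambda(|V|)}\le C(1+\|V\|_\bY)$. On bounded subsets of $\bY$, the map $V\mapsto\lambda(|V|)$ is Lipschitz, and $\|P_V(s)\|\le Cs^Ce^{s\sqrt{\lambda(|V|)}}$ for $s\ge1$.

\noindent{\rm(b)} Let $V\in C_0(\bR)$, $V\ge0$, $V\ne0$. Put
\[
\sr_V=\frac{(\phi,\mu\phi)}{\sqrt{2\mu}},\qquad\sll_V(U_0,U_1)=\frac1{\sqrt{2\mu}}\int\phi\,(\mu U_0+U_1).
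\]
Then $\|e^{-\mu s}P_V(s)-\sr_V\otimes\sll_V\|\le Ce^{-cs}$ on each $\bX_M$, and
\begin{equation}\label{Bdecay}
|B_V(s;x,y)|\le Ce^{-c|s|}\phi(x)\phi(y).
\end{equation}
{\rm(c)} For $V$ as in {\rm(b)} and $|\varpi|=1$, $\varpi\ne1$, the spectral radius of $P_{\varpi V}(1)$ is less than $e^\mu$.
\end{lemma}

\begin{proof}
(a) The Gagliardo--Nirenberg inequality on unit intervals gives
\begin{equation}\label{GN}
\int|V|g^2\le\tfrac12\int(g')^2+C(1+\|V\|_\bY)^{4/3}\int g^2 .
\end{equation}
This yields the claims about $\lambda$. Data of norm one, supported in a unit interval, generate a bounded free wave. Comparing Picard series, $|U|\le C\widetilde U$, where $\widetilde U$ has potential $|V|$ and data $(1,0)$. Cut off these data outside a cone, and apply the spectral theorem for $\partial_x^2+|V|$ on its form domain $H^1$. This gives $\widetilde U\le Cse^{s\sqrt{\lambda(|V|)}}$. Inserting this in Duhamel's formula bounds the $\bX_0$ norm. A partition of unity costs another power of $s$.

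(b) For complex $V\in C_0$, the operator $P_V(1)-P_0(1)$ is compact on $\bX_M$. Indeed, $V$ is a uniform limit of compactly supported functions, and the Duhamel term has the regularity $H^1\times L^2$. Also, $P_0(s)$ grows polynomially. So the spectrum of $P_V(1)$ outside the closed unit disc consists of isolated eigenvalues of finite multiplicity. The generalized eigenspaces are invariant under the group. Hence these eigenvalues are the numbers $e^\gamma$ such that $\Re\gamma>0$ and $\psi''+V\psi=\gamma^2\psi$ has a non-zero solution in $L^2$. For $V\ge0$, they are real, and $e^\mu$ is the largest. It is algebraically simple, because $\sll_V(\sr_V)=1$. This proves the first bound.

The function $G_V(s;\cdot,y)-G(s,\cdot-y)$ is the first component of
\[
\int_0^sP_V(s-s')\big(0,VG(s',\cdot-y)\big)\ud s'.
\]
Insert the first bound, and use $\int_0^\infty e^{-\mu s'}G(s')*(V\phi)\ud s'=(\mu^2-\partial_x^2)^{-1}(V\phi)=\phi$. We obtain $e^{-\mu s}G_V=\phi(x)\phi(y)/(2\mu)+O(e^{-cs})$, which is \eqref{Bdecay}.

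(c) Suppose that $\psi''+\varpi V\psi=\gamma^2\psi$, with $0\ne\psi\in L^2$ and $\Re\gamma\ge\mu$. Then $\psi=(2\gamma)^{-1}e^{-\gamma|\cdot|}*(\varpi V\psi)$, so
\[
|\psi|\le\frac\mu{|\gamma|}(\mu^2-\partial_x^2)^{-1}(V|\psi|).
\]
Integration against $V\phi$ gives $|\gamma|\le\mu$, so $\gamma=\mu$. Then $\varpi\int V|\psi|^2=\int(\mu^2|\psi|^2+|\psi'|^2)>0$, which forces $\varpi=1$.
\end{proof}

By analytic perturbation theory \cite{Kato}, $\mu,\phi,\sr,\sll$ extend holomorphically to a complex $L^\infty$-neighbourhood of each $V$ as in (b). They are related by the same formulas, with $\int\phi^2=1$. The derivative of $\mu$ is $\phi^2/(2\mu)$, and (a) gives
\begin{equation}\label{Remu}
\Re\mu(V)\le\sqrt{\lambda(|V|)} .
\end{equation}
The constants in (b) are uniform over compact families of such $V$.

\subsection{Maximizers}

The following result is proved in Appendix \ref{SA}. Note that $\Phi(|V_f|)\le D+\frac12\|f\|^2$ for all $f\in\cK^\bC$, since $|V_f|\le V_{|f|}$.

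\begin{proposition}\label{max}
{\rm(a)} The set $\cM$ is non-empty, and is the union of the integer translates of a compact set $\cM_0$. If $f_m\in\cK^\bC$ is bounded and $\Phi(|V_{f_m}|)-\frac12\|f_m\|^2\to D$, then a subsequence converges, after integer translations, to $\varpi f$ with $f\in\cM_0$ and $|\varpi|=1$.

\noindent{\rm(b)} The potentials $V_f$, $f\in\cM_0$, are positive and form a compact subset of $C([0,1];C_0(\bR))$. Moreover,
\[
f=\int_0^1\!\!\int_\bR K_{t,x}\,\rho_f(t,x)\ud x\ud t,\qquad\rho_f(t)=\frac{\phi_{V_f(t)}^2}{2\mu(V_f(t))}.
\]
\end{proposition}

If $\beta>1/2$, then \eqref{Bdecay} shows that $D_1<\infty$. Also, $B_V\ne0$, since $G_V$ vanishes for $|x-y|>s$. The Riesz kernels have positive Fourier transforms, so $D_1>0$.

For $f\in\cM_0$, we shall write
\[
V=V_f,\qquad z_*=\sqrt R\,f,\qquad h_*=\zeta(z_*),\qquad\rho_*(s,x)=\rho_f(s/R,x).
\]
Thus $z_*=S^\top\rho_*$. All constants below are uniform in $f\in\cM_0$.

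\subsection{Expansion near a maximizer}\label{S43}

\begin{lemma}\label{cone}
In a Banach space, let $\sr_j$ be vectors and $\sll_j$ functionals, of norm at most $C_0$, with $\sll_j(\sr_j)=1$. Let
\[
T_j=e^{m_j}(\sr_{j+1}\otimes\sll_j+\mathsf E_j),\qquad\|\mathsf E_j\|\le\vartheta,
\]
where $\vartheta$ is small in terms of $C_0$. Then $\psi\mapsto T_j\psi/\sll_{j+1}(T_j\psi)$ is a $\frac12$-Lipschitz map from $\Sigma_j=\{\sll_j(\psi)=1,\ \|\psi-\sr_j\|\le1\}$ to $\Sigma_{j+1}$. If $(\psi_j)$ is the orbit of $\sr_0$ and $g_j=\log\sll_{j+1}(T_j\psi_j)$, then
\[
\log\|T_{j-1}\cdots T_i\|=\Re(g_i+\dots+g_{j-1})+O(1),\qquad i<j .
\]
\end{lemma}

\begin{proof}
The map is $\psi\mapsto(\sr_{j+1}+\mathsf E_j\psi)/(1+\sll_{j+1}\mathsf E_j\psi)$, which gives the first claim. Also, $g_j=m_j+\log(1+\sll_{j+1}\mathsf E_j\psi_j)$. Two orbits starting in $\Sigma_i$ approach each other geometrically, so their sums of the $g_j$ differ by $O(1)$. Finally, every unit vector is a combination of two elements of $\Sigma_i$ with bounded coefficients.
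\end{proof}

Take $\sr_j=\sr_{V(jL/R)}$ and $\sll_j=\sll_{V(jL/R)}$. By Lemmas \ref{prop} and \ref{frozen}(b), we can fix $L$ large, and then $\delta_0\in(0,1)$ small, with the following property. For large $R$, Lemma \ref{cone} applies to the operators $T_j(\zeta)$, on both $\bX_0$ and $\bX_{40}$, whenever $[\zeta-h_*]<\delta_0$. For such $\zeta$, supported in $|x|\le4R$, define the holomorphic function
\[
F(\zeta)=\sum_{j<n}g_j=\log\sll_n\big(\cT(\zeta)\sr_0\big).
\]
Then $\Re F(\zeta)=\log\|\cT(\zeta)\|+O(1)$. We regard $F'(\zeta)$ as a function, which is in $L^r$ on each cell and vanishes for $|x|>4R$.

\begin{lemma}\label{local}
If $[\zeta-h_*]\le\delta_0/2$ and $q\le3$, the partial derivatives of $F$ with respect to cells satisfy
\begin{equation}\label{loc}
\|\partial_{j_1k_1}\cdots\partial_{j_qk_q}F(\zeta)\|\le Ce^{-c(\max j_i-\min j_i)}\prod_{i\le q}\la{k_i}^{-6}.
\end{equation}
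\end{lemma}

\begin{proof}
The $\psi_j$ are bounded in $\bX_{40}$. By finite propagation speed, $(\partial_{jk}T_j)\psi_j$ has norm at most $C\la k^{-40}$ in $\bX_0$. The contraction in $\bX_0$ then gives $\|\partial_{jk}g_{j'}\|\le C2^{j-j'}\la k^{-40}$ for $j'\ge j$, on the whole ball of radius $\delta_0$. This derivative is zero for $j'<j$. By Cauchy's estimates, the same bound holds on the smaller ball after further differentiations. Take the geometric mean of the bounds for the earliest cell and for the cell with largest $|k|$, and sum over $j'\ge\max j_i$.
\end{proof}

In particular, $F''$ is a bounded bilinear form for $\tn\cdot$, and $\|F'(\zeta)-F'(\zeta')\|_*\le C\tn{\zeta-\zeta'}$. Let $\sB_w$ be the operator on $\cK^\bC$ with $\sB_wz\cdot z'=F''(\zeta(w))[\zeta(z),\zeta(z')]$. Put
\[
\sB_*=\sB_{z_*},\qquad A=P_1\sB_*P_1 .
\]
The operator $A$ is real, symmetric and trace class. By Lemma \ref{cov}(b), $\|A\|\le C_\Lambda\eps$.

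\begin{lemma}\label{hess}
As $R\to\infty$, we have $\|F'(h_*)-\rho_*\|_*^2=o(R)$. If $[\zeta(w)-h_*]\le\delta\le\delta_0/2$, then
\begin{equation}\label{HS}
\|\sB_w\|_\HS^2+\delta^{-2}\|\sB_w-\sB_*\|_\HS^2\le C\eps^2\sum_{j,j'<n}\la{j-j'}^{-2\beta}.
\end{equation}
If $\beta>1/2$, then
\[
\frac{\|\sB_*\|_\HS^2}{R\eps^2}\to\int_0^1\mathfrak e(V(t))\ud t,\qquad\lim_{\Lambda\to\infty}\ \sup_{f\in\cM_0}\ \lim_{R\to\infty}\frac{\|\sB_*-A\|_\HS^2}{R\eps^2}=0 .
\]
\end{lemma}

\begin{proof}
The number $\|\sB_w\|_\HS^2$ is a sum, over four cells, of traces of products of two blocks of $F''$ and two covariance blocks. By \eqref{loc} and Lemma \ref{cov}(d), each trace is at most
\begin{equation}\label{four}
C\eps^2e^{-c|j_1-j_2|-c|j_3-j_4|}\la{j_2-j_3}^{-\beta}\la{j_4-j_1}^{-\beta}\prod_i\la{k_i}^{-6}.
\end{equation}
For $\sB_w-\sB_*$, the case $q=3$ of \eqref{loc} gives an extra factor $\delta^2$. This proves \eqref{HS}.

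Let $j/n\to t\in(0,1)$. For fixed $i$, the operator $T_{j+i}(h_*)$ converges in norm to $P_{V(t)}(L)$. By the contraction in Lemma \ref{cone}, $\psi_{j+i}\to\sr_{V(t)}$. By the same lemma for the adjoints, the normalized backward iterates of $\sll_n$ converge there to $\sll_{V(t)}$. So the derivatives of $F$ in a fixed window around block $j$ converge in norm to those for the frozen potential $V(t)$.

For the frozen potential, Duhamel's formula shows that $e^{-F}(e^F)'$ and $e^{-F}(e^F)''$ have the kernels
\[
\frac{\phi(x)^2}{2\mu}\qquad\text{and}\qquad\frac{\phi(x)\phi(y)}{2\mu}\,e^{-\mu|s-s'|}G_{V(t)}(|s-s'|;x,y).
\]
Hence $F'$ converges to $\rho_f(t)$, and $F''$ to $B_{V(t)}(s-s';x,y)$. The first claim follows from \eqref{loc} by dominated convergence.

If $\beta>1/2$, then \eqref{four} is summable over all indices except $j_1$. Dominated convergence gives the limit for $\sB_*$. It gives the same limit for $A$, with $k_\Lambda$ in place of $|s|^{-\beta}$ in the definition of $\mathfrak e$. Finally, $\|\sB_*-A\|_\HS^2=\|\sB_*\|_\HS^2-\|A\|_\HS^2$, and \eqref{Bdecay} lets us send $\Lambda\to\infty$ uniformly in $f$.
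\end{proof}

\subsection{Slowly varying potentials}

\begin{lemma}\label{adia}
Let $h:[0,R]\to L^\infty(\bR;\bC)$ be continuous, with $\sup_s\|h(s)-V(s/R)\|_\infty$ sufficiently small. Let $o_j$ be the oscillation of $h$ on $[jL,(j+1)L]$. Then
\begin{equation}\label{ad}
\log\|\cT(h)\|=\int_0^R\Re\mu(h(s))\ud s+O\Big(1+\sum_jo_j^2\Big).
\end{equation}
For $h=Sz_*$, we have $\sum_jo_j^2=o(R\eps^2)$. Moreover, uniformly for $|x|\le1$,
\begin{equation}\label{vlow}
\Re F(h_*)\le R\Phi(V)+C+o(R\eps^2),\qquad\log v(\tau_xz_*)\ge R\Phi(V)-C-o(R\eps^2).
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{cone} with the eigenvectors of $h(jL)$, and write $\mu_j,\phi_j$ for its eigenvalue and eigenfunction. Put $e_j=\psi_j-\sr_j$. Then $\|e_{j+1}\|\le\frac12\|e_j\|+Co_j$, so $\sum\|e_j\|^2\le C\sum o_j^2$. Since $\sll_j(e_j)=0$, we have $\sll_{j+1}(T_je_j)=O(o_j\|e_j\|)$. Next,
\[
\sll_{j+1}(\sr_j)=\frac{\mu_j+\mu_{j+1}}{2\sqrt{\mu_j\mu_{j+1}}}\Big(1-\frac12\int(\phi_j-\phi_{j+1})^2\Big)=1+O(o_j^2).
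\]
Duhamel's formula now gives
\[
e^{-L\mu_j}\sll_{j+1}(T_j\sr_j)=1+\int_{jL}^{(j+1)L}\!\!\int\big(h(s)-h(jL)\big)\frac{\phi_j^2}{2\mu_j}\ud x\ud s+O(o_j^2).
\]
As $\phi^2/(2\mu)$ is the derivative of $\mu$, we get $g_j=\int_{jL}^{(j+1)L}\mu(h(s))\ud s+O(o_j^2+\|e_j\|^2)$. This proves \eqref{ad}.

We have $Sz_*(s)=\eps\int_0^R|s-s'|^{-\beta}\varphi(s'/R)\ud s'$, where $\varphi(t)=|\cdot|^{-\alpha}*\rho_f(t)$ is continuous in $L^\infty$. The increments of $|s|^{-\beta}$ are integrable over $\bR$, with integral zero. So $o_j\le C\eps$, and $o_j=o(\eps)$ when $j/n$ stays away from $0$ and $1$. Hence $\sum o_j^2=o(R\eps^2)$. The first bound in \eqref{vlow} follows from \eqref{ad}, since $0\le h_*\le Sz_*$.

For the second bound, consider the solution with potential $Sz_*$ and data $\sr_0$. Its free wave is bounded, so it is at most $C$ times the solution with data $(1,0)$. Its value at $(R,-x)$ is $e^{\sum g_j}$ times the first component of $\psi_n(-x)$. This component is bounded below for $|x|\le1$, since $\|e_n\|\to0$.
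\end{proof}

\subsection{A global inequality}

Let $0<\delta\le\delta_0/16$. Let $\chi$ be the radial projection, in each cell, onto the ball of radius $2\delta$ in $\cN$. It is $1$-Lipschitz in each cell, and commutes with multiplication by unimodular constants. We measure the large values of a potential $\omega$ by
\[
\Gamma_\delta(\omega)=\inf\Big\{\sum_j[g]_{j,2}^2:\ [\omega-g]\le\delta\Big\}.
\]
Note that $\Gamma_\delta(\omega+\omega')\le2\Gamma_{\delta/2}(\omega)+2\Gamma_{\delta/2}(\omega')$. For $[h-h_*]\le\delta$ and $[\xi]\le4\delta$, put
\[
\cR_h(\xi)=F(h+\xi)-F(h)-F'(h)\xi-\tfrac12F''(h)[\xi,\xi].
\]
By \eqref{loc}, $|\cR_h(\xi)|\le C\delta\tn\xi^2$.

\begin{lemma}\label{global}
For all potentials $\omega,\xi$ supported in $|x|\le4R$, with $\Xi=\omega+\xi$,
\begin{align*}
\log\|\cT(h+\Xi)\|\le{}&\Re\Big\{F(h)+F'(h)\Xi+\tfrac12F''(h)[\Xi,\Xi]+\cR_h(\chi\omega+\chi\xi)\Big\}\\
&+C+C_\delta\big(\Gamma_\delta(\omega)+\Gamma_\delta(\xi)\big).
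\end{align*}
\end{lemma}

\begin{proof}
Let $[\omega-g]\le\delta$ and $[\xi-g']\le\delta$. Put $m_j=[g]_{j,2}+[g']_{j,2}$ and $\widetilde\Xi=\chi\omega+\chi\xi$. Call block $j$ bad if $\chi$ changes $\omega$ or $\xi$ there. Then $m_j\ge\delta$.

On each maximal run of good blocks, apply Lemma \ref{cone} to $h+\widetilde\Xi$. On bad blocks, use \eqref{growth} and the boundedness of the $g_j$. This gives
\[
\log\|\cT(h+\Xi)\|\le\Re F(h+\widetilde\Xi)+C+C\sum_{j\text{ bad}}(1+m_j).
\]
By \eqref{loc}, replacing $\widetilde\Xi$ by $\Xi$ in the linear and quadratic Taylor terms costs at most $C\sum_{j\text{ bad}}(1+m_j^2)$. Both sums are at most $C_\delta\sum_jm_j^2$.
\end{proof}

\section{Upper bound}\label{S5}

The aim of this section is the following theorem.

\begin{theorem}\label{UB}
If $\beta\le1/2$, then $\log\|v\|_{(2)}\le DR+C\log R$. If $\beta>1/2$ and $p\ge2$ is fixed, then $\log\|v\|_{(p)}\le DR+(\sigma D_1+o(1))R\eps^2$.
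\end{theorem}

When $\beta\le1/2$, we take $p=2$ and replace $\cK_1$ by $\{0\}$, so that $A=0$. The parameters are chosen in the following order: $\Lambda$; then $\delta$ and $\eta$, which fixes $\Pi$; then a small $\delta'>0$; finally $R\to\infty$. For large $R$, the range of $\Pi$ lies in $\cK_2$.

\subsection{Localization}

For $f\in\cM_0$, let $\cE(f)$ be the set of $z$ such that
\[
\sum_j[\zeta(z-\sqrt Rf)]_j^2+\|\Pi(z-\sqrt Rf)\|^2\le\delta'^2R .
\]

\begin{proposition}\label{locz}
There are a finite set $\cM_1\subset\cM_0$ and $c>0$ such that, for large $R$,
\[
\bE\big[|v(Z)|^2;\ Z_2\notin\cE\big]\le e^{2R(D-c)},\qquad\text{where}\quad\cE=\bigcup_{f\in\cM_1}\ \bigcup_{m\in\mathbb Z,\,|m|\le2R}\tau_m\cE(f).
\]
\end{proposition}

\begin{proof}
{\bf Step 1.} Let $R\to\infty$ along a sequence, let $[\zeta(z_R)]\to0$, and let $f_R$ be bounded in $\cK^\bC$. Put $v_R=v(z_R+\sqrt Rf_R)$. For $\ell$ a multiple of $L$, let $\mu_\ell(V)=\ell^{-1}\log^+\|P_V(\ell)\|$. This function is uniformly continuous on bounded subsets of $\bY$. By \eqref{growth}, it is at most $C(1+\|V\|_\bY)$, with $C$ independent of $\ell$. We claim that
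\begin{equation}\label{LD}
R^{-1}\log|v_R|\le\int_0^1\mu_\ell(W_R(t))\ud t+o(1),
\end{equation}
both for $W_R=V_{f_R}$ and for $W_R=V_{f_R}1_{\{|x|<R\}}$.

Indeed, either choice gives the same value $v_R$. Cut $[0,R]$ into intervals of length $\ell$. By \eqref{growth}, the incomplete last interval contributes $O(\sqrt R)$. Let $T^{(t)}$ be the propagator across the interval containing $Rt$, so that the left side of \eqref{LD} is at most $\int_0^1\ell^{-1}\log^+\|T^{(t)}\|\ud t+o(1)$. Approximating $V_{f_R}$ by the Lipschitz function $V_{f_R}^N$, we see that the distance between the potential on that interval and the frozen potential $W_R(t)$ tends to zero in $L^2(\mathrm dt)$. So $\ell^{-1}\log^+\|T^{(t)}\|-\mu_\ell(W_R(t))$ tends to zero in measure. It is bounded in $L^2(\mathrm dt)$ by \eqref{growth}, and \eqref{LD} follows.

Letting $\ell\to\infty$ and using Lemma \ref{frozen}(a), we obtain $R^{-1}\log|v_R|\le\Phi(|V_{f_R}|)+o(1)$. Suppose now that
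\begin{equation}\label{near}
R^{-1}\log|v_R|-\tfrac12\|f_R\|^2\ge D-o(1).
\end{equation}
By Proposition \ref{max}, along a subsequence, $\tau_{-m_R}f_R\to\varpi f$ with $f\in\cM_0$. Hence $\liminf R^{-1}\log|v_R|\ge\Phi(V_f)>0$. If $\varpi\ne1$, this contradicts \eqref{LD} for large $\ell$, by Lemma \ref{frozen}(c) and dominated convergence. If $|m_R|>2R$ infinitely often, then the second choice of $W_R$ tends to zero in $L^2([0,1];\bY)$ along these values, which again contradicts \eqref{LD}. So $\varpi=1$, and $|m_R|\le2R$ eventually.

{\bf Step 2.} Let $\cM_1$ be a $c_1\delta'$-net of $\cM_0$, with $c_1$ small. Let $\cG$ be the set of $z$ such that $[\zeta(z)]\le\eps^{1/4}$, and
\[
[\zeta(\tau_{-m}P_2z)]\le\eps^{1/4},\qquad\|\Pi\tau_{-m}z\|\le R^{1/4}\qquad\text{for all integers }|m|\le2R .
\]
By Gaussian tail bounds, $\bP(Z\in\cG)\to1$. With $d$ as in (G1), write $Z=z+\sqrt Rf'$, where $z\in\cG$ and $R\|f'\|^2\le d^2+1$.

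Fix $a>0$. We claim that there is $c>0$ such that, for large $R$,
\[
\log|v(Z)|\le R(D-2c)+d^2/2\qquad\text{on }\{d\le a\sqrt R,\ Z_2\notin\cE\}.
\]
Otherwise we obtain a sequence satisfying \eqref{near}. Step 1, Lemma \ref{cov}(a) and the fact that $\|P_1f\|\to0$ then show that $Z_2\in\cE$ along a subsequence, which is a contradiction.

By (G1), $\bE[e^{d^2};d\le a\sqrt R]\le1+a^2R$. By \eqref{crude} and (G1), the event $\{d>a\sqrt R\}$ contributes at most $e^{-R}$ if $a$ is large. The proposition follows.
\end{proof}

\subsection{Choice of the centre}

Fix $f\in\cM_1$.

\begin{lemma}\label{centre}
Let $\eta$ be small, let $\delta'$ be small in terms of $\delta$ and $\Pi$, and let $R$ be large. For each $y\in\Pi\cK^\bC$ with $\|y-\Pi z_*\|\le\delta'\sqrt R$, there is $w$ with $\Pi w=y$ such that $h=\zeta(w)$ satisfies:
\begin{enumerate}
\item[\rm(i)] $F'(h)\zeta(z)=\bar w\cdot z$ whenever $\Pi z=0$;
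\item[\rm(ii)] $\|w-z_*\|\le C\delta'\sqrt R$ and $[h-h_*]\le\delta$;
\item[\rm(iii)] $\Re F(h)-\frac12\|w\|^2\le DR+C+(C\delta'^2+o(1))R\eps^2$;
\item[\rm(iv)] $[\zeta(\Im w_1)]\le C_\Lambda\eps$ and $\tn{\zeta(\Im w_1)}^2\le C_\Lambda\delta'^2R\eps^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the complete metric space
\[
\mathcal C=\big\{\rho:\ \|\rho-\rho_*\|_*\le C_1\delta'\sqrt R,\ \ \|\rho\|_{L^r(jk)}\le C_1\la k^{-6}\text{ for all }j,k\big\},
\]
with the metric given by $\|\cdot\|_*$, and put $w(\rho)=y+(1-\Pi)S^\top\bar\rho$. Since $z_*=S^\top\rho_*$, the vector $w(\rho)-z_*$ is the sum of $S^\top(\bar\rho-\rho_*)$ and of an element of $\Pi\cK^\bC$. Both have norm at most $C\delta'\sqrt R$.

The image under $S$ of the second one is bounded by $C_\Pi\delta'$, and is Lipschitz in $s$ with constant $C_\Pi/R$. The image of the first one is $\eps Q*(\bar\rho-\rho_*)$. Let $m_j=\sum_k\|\rho-\rho_*\|_{L^r(jk)}$. Then $m_j\le C$ and $\sum m_j^2\le C\delta'^2R$. By H\"older's inequality on cells, the supremum and the oscillation of $\eps Q*(\bar\rho-\rho_*)$ on block $j$ are at most
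\begin{equation}\label{osc}
C\eps\sum_{j'}\la{j-j'}^{-\beta}m_{j'}\qquad\text{and}\qquad C\eps\sum_{j'}\la{j-j'}^{-1-\beta}m_{j'},
\end{equation}
respectively. Splitting the first sum at $|j-j'|=\delta'R$ bounds it by $C\delta'^{1-\beta}$. Thus $\zeta(w(\rho))-h_*$ is uniformly as small as we wish, and (ii) holds for $w(\rho)$.

By Lemma \ref{cov}(c) and its dual form, the map $\rho\mapsto F'(\zeta(w(\rho)))$ has Lipschitz constant $C\eta\le1/2$. By Lemma \ref{hess}, it moves $\rho_*$ by at most $C\delta'\sqrt R+o(\sqrt R)$. In view of \eqref{loc}, it preserves $\mathcal C$ if $C_1$ is a large constant. Let $\rho$ be its fixed point, and $w=w(\rho)$. Then (i) holds.

By \eqref{osc}, Young's inequality and Lemma \ref{adia}, the oscillations of $h$ satisfy $\sum o_j^2\le C+(C\delta'^2+o(1))R\eps^2$. By \eqref{Remu},
\[
\int_0^R\Re\mu(h(s))\ud s\le R\,\Phi\big(|V_{w/\sqrt R}|\big)\le DR+\tfrac12\|w\|^2 .
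\]
So (iii) follows from \eqref{ad}. Finally, $\Im w_1=-P_1S^\top\Im(\rho-\rho_*)$, and the kernel of $SP_1S^\top$ is $\eps k_\Lambda(s)|x|^{-\alpha}$ with $k_\Lambda$ integrable. This gives (iv).
\end{proof}

\subsection{Fluctuations}

\begin{lemma}\label{large}
Fix $q,\delta>0$, and let $z$ be the image of $Z$ under a real-linear contraction. If $\delta''$ is small in terms of $q$ and $\delta$, then for large $R$,
\[
\bE\Big[e^{q\Gamma_\delta(\zeta(z))};\ \sum_j[\zeta(z)]_j^2\le\delta''^2R\Big]\le2 .
\]
If $z$ takes values in $\cK_1^\bC$, this holds without the restriction.
\end{lemma}

\begin{proof}
Apply (G1) to the event $\{[\zeta(z)]\le\delta\}$. We obtain $z''$ with $[\zeta(z)-\zeta(z'')]\le\delta$ and $\|z''\|\le d+1$. The set $J=\{j:[\zeta(z)]_j>\delta\}$ has at most $(\delta''/\delta)^2R$ elements. Take $g=\zeta(z'')$ on the blocks in $J$, and $g=0$ elsewhere. Lemma \ref{cov}(a) gives $\Gamma_\delta\le C(\delta''/\delta)^{2-2\beta}(d+1)^2$. In the second case, $z''$ can be taken in $\cK_1^\bC$, and Lemma \ref{cov}(b) gives $\Gamma_\delta\le C_\Lambda\eps(d+1)^2$.
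\end{proof}

\begin{lemma}\label{cubic}
Let $\omega=\zeta((1-\Pi)Z_2+c_AZ_1)$, where $0<c_A\le1$. Let $\xi$ be deterministic, and let $[h-h_*]\le\delta$. If $q\ge1$ and $q^2\eta$ is small, then
\[
\log\bE\exp\big\{q\Re\cR_h(\chi\omega+\chi\xi)\big\}\le Cq^2\big(\eta R\eps^2+\delta\tn\xi^2\big).
\]
\end{lemma}

\begin{proof}
Let $g=\Re\cR_h(\chi\omega+\chi\xi)$. The law of $\chi\omega$ is invariant under multiplication by unimodular constants, and $\cR_h$ is holomorphic. By the mean value property, $\bE g=\Re\cR_h(\chi\xi)\le C\delta\tn\xi^2$.

Put $\cY(\Xi)=\sum_{j,k}\la k^{-2}\|\Xi_{jk}\|_\cN^4$. By \eqref{loc} with $q=3$,
\[
\|\partial_{jk}\cR_h(\Xi)\|\le C\la k^{-6}\sum_{j',k'}e^{-c|j-j'|}\la{k'}^{-6}\|\Xi_{j'k'}\|_\cN^2 .
\]
Hence $\sum\la k^2\|\partial_{jk}\cR_h(\Xi)\|^2\le C\cY(\Xi)$. The map $Z\mapsto\chi\omega$ is $\sqrt\eta$-Lipschitz for $\tn\cdot$, by Lemma \ref{cov}(c). Writing $\cY_0=\cY(\chi\omega)$, we get
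\[
\|\nabla g\|^2\le C\eta\big(\cY_0+\delta^2\tn\xi^2\big),\qquad\|\nabla\cY_0\|^2\le C\eta\cY_0 .
\]
The variable $\cY_0$ is bounded, and $\bE\cY_0\le CR\eps^2$. By (G2) and Jensen's inequality, $\log\bE e^{\cY_0}\le\bE\cY_0+C\eta\log\bE e^{\cY_0}$. Thus $\log\bE e^{\cY_0}\le CR\eps^2$. Now apply (G2) to $qg$, and Jensen's inequality once more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{UB}]
{\bf Step 1: changes of variables.} Put $N_m(z_2)=\|v(\tau_m(z_2+\cdot))\|_{(p)}$, with the norm taken on $\cK_1$. By Lemma \ref{wick}(a), Proposition \ref{locz} and translation invariance,
\begin{equation}\label{split}
\|v\|_{(p)}^2\le e^{2R(D-c)}+\sum_{f\in\cM_1}\sum_{|m|\le2R}\bE\big[N_m(Z_2)^2;\ Z_2\in\cE(f)\big].
\end{equation}
Fix one term. Condition on $y=\Pi Z_2$. It has a density proportional to $e^{-\|y\|^2}$, and it ranges over a ball of volume at most $R^C$. Let $w$ and $h$ be given by Lemma \ref{centre}.

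Shift $Z'=(1-\Pi)Z_2$ by $w_2-y$, using the Cameron--Martin formula. On $\cK_1$, apply Lemma \ref{wick}(b) with $w_1$, and then Lemma \ref{wick}(c), after factoring out $e^{Az\cdot z/2}$. Finally, bound the $L^2$ norm in $Z'$ by the $L^p$ norm. The square root of our term is then at most
\begin{equation}\label{term}
R^C\exp\Big\{\Big(\frac\sigma4+C\|A\|\Big)\|A\|_\HS^2\Big\}\ \sup_y\ e^{-\|w\|^2/2}\,\bE\big[|\Theta|^p;\ \cE'\big]^{1/p}.
\end{equation}
Here, with $z'$ as in Lemma \ref{wick}(c),
\begin{gather*}
z^\circ=Z'+c_AZ_1,\qquad z''=-i(1-\sigma)\Im w_1,\qquad z=z^\circ+z'+z'',\\
\Theta=v(\tau_m(w+z))\exp\big\{-\bar w\cdot z-\tfrac12A(z^\circ+z')\cdot(z^\circ+z')\big\}.
\end{gather*}
By Lemma \ref{centre}(ii), we can take $\cE'=\{\sum_j[\zeta(Z')]_j^2\le C\delta'^2R\}$.

{\bf Step 2: expansion.} Since $|m|\le2R$, \eqref{point} gives $|v(\tau_m(w+z))|\le CR\|\cT(h+\zeta(z))\|$. Apply Lemma \ref{global} with $\omega=\zeta(z^\circ)$ and $\xi=\zeta(z'+z'')$. The linear terms cancel by Lemma \ref{centre}(i), so
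\[
\log|\Theta|\le C\log R+\Re\big\{F(h)+I_1+I_2+I_3+\cR_h(\chi\omega+\chi\xi)\big\}+C_\delta\big(\Gamma_\delta(\omega)+\Gamma_\delta(\xi)\big),
\]
where
\begin{gather*}
I_1=\tfrac12(\sB_w-A)z^\circ\cdot z^\circ,\qquad I_2=\big(\sB_w(z'+z'')-Az'\big)\cdot z^\circ,\\
I_3=\tfrac12\sB_w(z'+z'')\cdot(z'+z'')-\tfrac12\sB_*z'\cdot z' .
\end{gather*}

{\bf Step 3: exponential moments.} We use H\"older's inequality, with an exponent $q$ depending only on $p$. First condition on $z'$, which is independent of $z^\circ$. Put
\[
b'=\tn{\zeta(z')}^2,\qquad b''=\tn{\zeta(z'')}^2 .
\]
The quadratic form $\Re I_1$ has mean zero and, since $\Pi z^\circ=0$, operator norm at most $C\eta$. By (G3),
\[
\log\bE e^{q\Re I_1}\le Cq^2\|\sB_w-A\|_\HS^2 .
\]
The Gaussian variable $\Re I_2$ has variance at most $C\eta(b'+b'')$. By \eqref{loc}, $|I_3|\le C\delta b'+C\delta^{-1}b''$. The term $\cR_h$ is covered by Lemma \ref{cubic}.

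Next, split $\omega$ into $\zeta(Z')$ and $\zeta(c_AZ_1)$, and recall that $[\zeta(z'')]\to0$. Lemma \ref{large} then shows that, for small $\delta'$, the terms $\Gamma_\delta$ contribute a bounded factor on $\cE'$.

It remains to treat $b'$ and $b''$. The quadratic form $b'$ has mean at most $C\|A\|R\eps\le C_\Lambda R\eps^2$, and its operator norm tends to zero. So (G3) bounds its exponential moments. By Lemma \ref{centre}(iv), $b''\le C_\Lambda\delta'^2R\eps^2$. Combining these estimates with Lemma \ref{centre}(iii), we find that the logarithm of \eqref{term} is at most
\begin{align*}
DR+\frac\sigma4\|A\|_\HS^2&+C'\log R+C_p\sup_y\|\sB_w-A\|_\HS^2\\
&+\big(C_{p,\Lambda}(\delta+\eta)+C_{p,\Lambda,\delta}\,\delta'^2+o(1)\big)R\eps^2,
\end{align*}
where $C'$ depends on all the parameters, but not on $R$.

{\bf Step 4: conclusion.} If $\beta\le1/2$, then $R\eps^2\le1$ and $A=0$, and \eqref{HS} gives $\|\sB_w\|_\HS^2\le C\log R$. The first claim follows from \eqref{split}.

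If $\beta>1/2$, Lemma \ref{hess} gives $\frac14\|A\|_\HS^2\le(D_1+o(1))R\eps^2$ and
\[
\|\sB_w-A\|_\HS^2\le C\delta^2R\eps^2+2\|\sB_*-A\|_\HS^2 .
\]
Choose $\Lambda$ large, then $\delta$ and $\eta$ small, and then $\delta'$ small. All the error terms become an arbitrarily small multiple of $R\eps^2$.
\end{proof}

\section{Lower bound}\label{S6}

In this section, we prove two lower bounds, and deduce Theorem \ref{main}. We fix $f\in\cM_0$, and note that the exponent conjugate to $p$ is $1+\sigma$.

\begin{proposition}\label{LB1}
Uniformly in $p\ge2$,
\[
\log\|v\|_{(p)}\ge DR+\frac1{2p}\log R-C-o(R\eps^2).
\]
\end{proposition}

\begin{proof}
For integers $0\le i<N=\lceil\sqrt R\,\rceil$, let
\[
w^{i}=\tau_{i/\sqrt R}\,z_*,\qquad\mathcal Z_i=\exp\Big\{\frac{w^i\cdot X}{\sqrt\sigma}-\frac{\|z_*\|^2}{2\sigma}\Big\}.
\]
By the Cameron--Martin formula, $\bE[\mathcal Z_i\,\mathcal Wv]=v(w^i)$. Since $f\ne0$, the Fourier transform in the spatial variable gives $\|\tau_xf-f\|\ge c|x|$ for $|x|\le1$. Hence $\|w^i-w^{i'}\|\ge c|i-i'|$. As $\sigma\le1$,
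\[
\bE\Big(\sum_i\mathcal Z_i\Big)^{1+\sigma}\le\sum_{i,i'}\bE\,\mathcal Z_i\mathcal Z_{i'}^\sigma=e^{\frac{1+\sigma}2\|z_*\|^2}\sum_{i,i'}e^{-\frac12\|w^i-w^{i'}\|^2}\le CNe^{\frac{1+\sigma}2\|z_*\|^2}.
\]
By H\"older's inequality, $\|v\|_{(p)}\ge cN^{1/p}e^{-\|z_*\|^2/2}\min_iv(w^i)$. We conclude by \eqref{vlow}.
\end{proof}

\begin{proposition}\label{LB2}
If $\beta>1/2$ and $p\ge2$ is fixed, then $\log\|v\|_{(p)}\ge DR+(\sigma D_1-o(1))R\eps^2$.
\end{proposition}

\begin{proof}
Fix $\Lambda$. Let $H(z)=v(z_*+z)e^{-z_*\cdot z}$. By Lemma \ref{wick}(b), $\|v\|_{(p)}=e^{-\|z_*\|^2/2}\|H\|_{(p)}$. For complex $|\varpi|<2$, define
\[
\mathcal Z_\varpi=\det(1+\varpi A)^{-1/2}\exp\big\{\tfrac12\varpi A(1+\varpi A)^{-1}X\cdot X\big\},\qquad\Psi(\varpi)=\bE[\mathcal Z_\varpi\,\mathcal WH].
\]
The function $\Psi$ is holomorphic. Computing the Gaussian integral for each eigenvalue of $A$, and using $\|A\|\to0$, we get
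\begin{equation}\label{dual}
\log\|\mathcal Z_\varpi\|_{1+\sigma}=\tfrac14\big(\sigma(\Re\varpi)^2+(\Im\varpi)^2+o(1)\big)\|A\|_\HS^2 .
\end{equation}

For real $\varpi$, under the density $\mathcal Z_\varpi$, the noise $X$ has covariance $1+\varpi A$. The mean of an entire function of a centered Gaussian vector depends only on its bilinear covariance. For $\sqrt\sigma(X+iY)$, this covariance is $\sigma\varpi A$. By analytic continuation, for all $\varpi$,
\[
\Psi(\varpi)=\bE H(z),\qquad z=(\sigma\varpi A)^{1/2}X_1,
\]
where the square root is taken on each eigenvalue.

Let $|\varpi|=1$. Lemma \ref{global}, with $h=h_*$, $\omega=0$ and $\xi=\zeta(z)$, gives
\begin{align*}
\log|H(z)|\le{}&C\log R+\Re F(h_*)+\Re\big(S^\top(F'(h_*)-\rho_*)\cdot z\big)\\
&+\tfrac12\sigma(\Re\varpi)A^2X_1\cdot X_1+C\delta\tn\xi^2+C_\delta\Gamma_\delta(\xi).
\end{align*}
We apply H\"older's inequality to the four random terms. The linear term has variance at most $C_\Lambda\eps\|A\|\,\|F'(h_*)-\rho_*\|_*^2=o(R\eps^2)$. By (G3), the next one contributes $\frac12\sigma(\Re\varpi)\|A\|_\HS^2+o(R\eps^2)$, since $\|A^2\|_\HS\le\|A\|\|A\|_\HS$. By (G3) again, the third one contributes at most $C_\Lambda\delta R\eps^2$. The last one is bounded by Lemma \ref{large}. Since $\delta$ is arbitrary, \eqref{vlow} shows that the function
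\[
\varphi(\varpi)=\log|\Psi(\varpi)|-R\Phi(V)-\tfrac12\sigma(\Re\varpi)\|A\|_\HS^2
\]
is at most $o(R\eps^2)$, uniformly on the unit circle.

The function $\varphi$ is subharmonic, and $\varphi(0)=\log v(z_*)-R\Phi(V)\ge-o(R\eps^2)$ by \eqref{vlow}. So its mean over the circle is at least $-o(R\eps^2)$. It follows that every fixed arc around $1$ contains a point $\varpi$, depending on $R$, with $\varphi(\varpi)\ge-o(R\eps^2)$. At this point, H\"older's inequality and \eqref{dual} give
\[
\log\|v\|_{(p)}\ge DR+\Big(\frac\sigma2\Re\varpi-\frac\sigma4(\Re\varpi)^2-\frac14(\Im\varpi)^2\Big)\|A\|_\HS^2-o(R\eps^2).
\]
As the arc shrinks, the bracket tends to $\sigma/4$. Now use Lemma \ref{hess}, let $\Lambda\to\infty$, and take the supremum over $f\in\cM_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Recall \eqref{rep}. Part (b) follows from Theorem \ref{UB}, the monotonicity in Lemma \ref{wick}(a), and Proposition \ref{LB1}, since $R\eps^2\le1$.

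For (a), consider the functions $p\mapsto(\log\|v\|_{(p)}-DR)/(R\eps^2)$ on $[2,\infty)$. They are non-increasing. By Theorem \ref{UB} and Proposition \ref{LB2}, they converge pointwise to $D_1/(p-1)$. By Proposition \ref{LB1}, they are at least $-o(1)$, uniformly in $p$. The limit is continuous and vanishes at infinity, so the convergence is uniform.
\end{proof}

\appendix
\section{The variational problem}\label{SA}

This appendix contains the proof of Proposition \ref{max}.

\medskip\noindent{\bf Step 1: regularity.} Let $f\in\cM$ and $V=V_f$. Since $D>0$, we have $f\ne0$. For some $N$, the function $V_f^N\le V$ is positive and continuous, so $\lambda(V(t))\ge c_0>0$ for all $t$. For almost every $t$, $V(t)$ is a limit in $\bY$ of functions in $C_0$. Hence it has a unique positive normalized ground state $\phi_t$.

If $g$ is real and supported in some $E_N$, then $V_g$ is bounded, and
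\[
\lambda(V(t)+sV_g(t))\ge\lambda(V(t))+s\int V_g(t)\phi_t^2 .
\]
Since $f$ also maximizes among signed functions, letting $s\to0^\pm$ gives $f\cdot g=\iint V_g\rho_f$. This is the formula in (b). Thus $V=Q*\rho_f$.

Put $m(t)=\int(\phi_t')^2$. By \eqref{GN} and Lemma \ref{cov}(a), $m\in L^{3/2}$. Since $\|\phi_t\|_\infty^2\le m(t)^{1/2}$, we have $|\cdot|^{-\alpha}*\phi_t^2\le Cm(t)^{\alpha/2}$. Therefore,
\[
m(t)\le\|V(t)\|_\infty\le C\int_0^1|t-t'|^{-\beta}m(t')^{\alpha/2}\ud t'.
\]
Each use of this inequality at least doubles the integrability exponent of $m$. After finitely many steps, $m$ is bounded. So $\rho_f(t)$ is bounded in $L^1\cap L^\infty$. Consequently, $V$ is bounded and H\"older continuous, and $V\in C([0,1];C_0)$. The bounds depend only on $c_0$ and $\|f\|$.

\medskip\noindent{\bf Step 2: profiles.} Let $f_m$ be as in (a). We use the profile decomposition for the group of integer translations \cite[Chapter 3]{TF}. It states that, along a subsequence, there are $f^i\in\cK^\bC$ and integers $x_m^i$ with the following properties:
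\begin{itemize}
\item $|x_m^i-x_m^{i'}|\to\infty$ for $i\ne i'$, and $\tau_{-x_m^i}f_m\to f^i$ weakly;
\item $\sum_i\|f^i\|^2\le\lim\|f_m\|^2$;
\item the remainders $e_m^I=f_m-\sum_{i\le I}\tau_{x_m^i}f^i$ are bounded, and for every $g\in\cK$,
\[
\lim_{I\to\infty}\limsup_{m\to\infty}\ \sup_{x\in\mathbb Z}|e_m^I\cdot\tau_xg|=0 .
\]
\end{itemize}
The family $\{K_{t,x}1_{E_N}:t,x\in[0,1]\}$ is compact in $\cK$. So $V^N_{e_m^I}\to0$ uniformly, in the same order of limits.

A quadratic partition of unity at scale $\ell$ gives $\lambda(W)\le\sup_x\lambda(W1_{[x-\ell,x+\ell]})+C\ell^{-2}$ for bounded $W\ge0$. It follows that
\[
\limsup_m\lambda(|V_{f_m}^N(t)|)\le\sup_i\lambda(|V^N_{f^i}(t)|).
\]
By Lemmas \ref{cov}(a) and \ref{frozen}(a), we may integrate the square roots in $t$ and let $N\to\infty$. Put $g=(\sum_i|f^i|^2)^{1/2}$, so that $|V_{f^i}|\le V_g$. Then
\[
D\le\int_0^1\sup_i\sqrt{\lambda(|V_{f^i}(t)|)}\ud t-\tfrac12\lim\|f_m\|^2\le\Phi(V_g)-\tfrac12\|g\|^2\le D .
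\]
Hence $g\in\cM$ and $\|f_m\|\to\|g\|$. Moreover, $\sup_i\lambda(|V_{f^i}(t)|)=\lambda(V_g(t))>0$ for almost every $t$.

This supremum is attained for almost every $t$, since $\sum_i\|V_{f^i}(t)\|_\bY^2<\infty$. Ground states are positive, so for the corresponding $i$ we have $|V_{f^i}(t,x)|=V_g(t,x)$ for almost every $x$. Since $K_{t,x}>0$, this forces $f^i=\varpi g$ with $|\varpi|=1$. Weak convergence and convergence of the norms now give $\tau_{-x_m^i}f_m\to\varpi g$ strongly.

\medskip\noindent{\bf Step 3: conclusion.} Maximizing sequences for \eqref{D} are bounded, because $\Phi(V_f)\le C(1+\|f\|)$. So Step 2 shows that $\cM$ is non-empty, and compact modulo integer translations. For small $c>0$, every element of $\cM$ therefore has an integer translate in
\[
\cM_0=\{f\in\cM:V_f^2(0,0)\ge c\},
\]
where $V_f^2$ is the truncation $V_f^N$ with $N=2$. This set is compact, since $\tau_xf\to0$ weakly as $|x|\to\infty$. This proves (a).

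By compactness, $c_0$ can be chosen uniformly on $\cM_0$. The functions $V_f$, $f\in\cM_0$, are thus equicontinuous. The map $f\mapsto V_f$ is continuous into $L^2([0,1];\bY)$, and hence, on $\cM_0$, into $C([0,1];C_0)$. This proves (b). \qed

\end{document}
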